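\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \E {\mathbb E}
\def \eps {\epsilon}
\DeclareMathOperator{\mdim}{mdim}

\numberwithin{equation}{section}

\title[Two converses to Sarnak's conjecture]{Two converses to Sarnak's conjecture: mean dimension and Cartesian squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Downarowicz and Serafin \cite{DS2} constructed strictly ergodic subshifts of positive entropy which are uniformly uncorrelated to the M\"obius function. Thus the direct converse of Sarnak's conjecture fails, even if uniform convergence is required.

In this paper we prove two converses which hold for every topological dynamical system $(X,T)$. The main one says that a system uniformly uncorrelated to the M\"obius function has \emph{mean dimension zero}. In fact, if the mean dimension is positive, then for every $\eps>0$ there is a continuous $f:X\to[-1,1]$ such that, for all large $n$ and all $y_1,\dots,y_n\in[-1,1]$,
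$$
\max_{x\in X}\frac1n\sum_{i=1}^n f(T^ix)\,y_i\ \ge\ \frac1n\sum_{i=1}^n|y_i|-\eps.
$$
Neither minimality nor the marker property is assumed. The second converse says that if $T\times T$ is uncorrelated to the M\"obius function, then $T$ has \emph{entropy zero}. In both statements the M\"obius function may be replaced by any bounded sequence which does not tend to zero in density.

An example shows that uniformity cannot be dropped from the first statement. The second one makes Sarnak's conjecture equivalent to a characterization of zero entropy by a single test sequence.
\end{abstract}
\maketitle

\section{Preliminaries}

Throughout, $y=(y_n)_{n\ge1}$ denotes a real sequence with $|y_n|\le1$. We call $y$ \emph{nontrivial} if
$$
\limsup_n\frac1n\sum_{i=1}^n|y_i|>0,
$$
and \emph{aperiodic} if its average along each infinite arithmetic progression is zero. The M\"obius function $\mu=(\mu_n)_{n\ge1}$ has both properties; the averages of $|\mu_i|$ tend to $6/\pi^2$.

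A \emph{system} $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous map $T:X\to X$, not necessarily invertible. Its topological entropy is denoted by $h(X,T)$. We use the terminology of \cite{DS2}.

\begin{defn}
The system $(X,T)$ is \emph{uncorrelated} to $y$ if
$$
\frac1n\sum_{i=1}^nf(T^ix)\,y_i\longrightarrow0
$$
for all continuous $f:X\to\R$ and all $x\in X$. It is \emph{uniformly uncorrelated} to $y$ if, for each $f$, this convergence is uniform in $x$.
\end{defn}

Sarnak's conjecture \cite{S} states that all systems of entropy zero are uncorrelated to $\mu$. By \cite{AKLR}, the conjecture is equivalent to its uniform version.

Next we recall mean dimension, introduced by Gromov \cite{G} and developed by Lindenstrauss and Weiss \cite{LW}. For a compact metric space $(K,\rho)$ and $\eps>0$, the \emph{width} $W_\eps(K,\rho)$ is the least integer $m$ such that $K$ has a finite open cover by sets of diameter less than $\eps$, with each point lying in at most $m+1$ of the sets. The empty set has width $-1$. Given a system, we put
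$$
d_n(x,x')=\max_{0\le i<n}d(T^ix,T^ix'),
$$
and for closed $K\subset X$ we abbreviate $W_\eps(K,d_n)$ to $W_\eps(K,n)$. The sequence $n\mapsto W_\eps(X,n)$ is subadditive, and the \emph{mean dimension} is
\begin{equation}\label{mdim}
\mdim(X,T)=\sup_{\eps>0}\,\lim_n\frac{W_\eps(X,n)}n=\sup_{\eps>0}\,\inf_n\frac{W_\eps(X,n)}n.
\end{equation}

For a vector $v$ in a Euclidean space, $\|v\|_0$ denotes the number of its nonzero coordinates. All our upper bounds on widths come from the following standard fact.

\begin{fact}\label{fact}
Let $\Psi$ be a continuous map from $(K,\rho)$ to a Euclidean space such that $\Psi(x)=\Psi(x')$ implies $\rho(x,x')<\eps$. If $\Psi(K)$ lies in a finite union of affine subspaces of dimension at most $m$, then $W_\eps(K,\rho)\le m$. In particular,
$$
W_\eps(K,\rho)\le\max_{x\in K}\|\Psi(x)\|_0.
$$
\end{fact}

Indeed, by compactness, preimages of sufficiently small sets have diameter less than $\eps$, while $\Psi(K)$ has covering dimension at most $m$ and so admits arbitrarily fine open covers of multiplicity at most $m+1$.

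\section{The main results}

The starting point is the following theorem of Downarowicz and Serafin \cite{DS2}, which strengthens their earlier result \cite{DS1}.

\begin{thm}\label{thmDS}
For every aperiodic $y$ and every $N\ge2$, there are strictly ergodic subshifts over $N$ symbols, with entropy as close to $\log N$ as desired, which are uniformly uncorrelated to $y$.
\end{thm}

So uniform uncorrelation places no bound on entropy. It does not even make the entropy finite: take one such subshift for each $N$ and form the one-point compactification of their disjoint union. Our main result shows that it does place a bound on mean dimension. When this invariant is positive, a single continuous function reproduces every long word, with few errors.

\begin{thm}\label{thmA}
Let $\mdim(X,T)>0$, let $\Lambda\subset[-1,1]$ be a finite set and let $\eps>0$. There exist a continuous function $f:X\to[-1,1]$ and an integer $n_0$ with the following property. For every $n\ge n_0$ and every $(y_1,\dots,y_n)\in\Lambda^n$, there is $x\in X$ such that
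$$
\#\{1\le i\le n: f(T^ix)\ne y_i\}<\eps n.
$$
\end{thm}

Entropy, in turn, becomes visible as soon as two orbits are observed together.

\begin{thm}\label{thmB}
Let $(X,T)$ and $(X',T')$ be systems of positive entropy.
\begin{enumerate}
\item There exist a continuous function $F:X\times X'\to\R$ and $\alpha>0$ such that for every $y$ some point $(x,x')$ satisfies
$$
\limsup_n\frac1n\sum_{i=1}^nF(T^ix,T'^ix')\,y_i\ \ge\ \alpha\limsup_n\frac1n\sum_{i=1}^n|y_i|.
$$
\item Let $\Lambda\subset[-1,1]$ be finite, and suppose that both entropies exceed $\log\#\Lambda$. Then for every $\eps>0$ there is a continuous function $F$ such that for every $y\in\Lambda^\N$ some point $(x,x')$ satisfies $F(T^ix,T'^ix')=y_i$ for all $i$ outside a set of upper density less than $\eps$.
\end{enumerate}
\end{thm}

Applying Theorem \ref{thmA} to $\Lambda=\{-1,1\}$ and to the signs of the numbers $y_i$ gives the inequality displayed in the abstract (with $2\eps$ in place of $\eps$). Together with Theorem \ref{thmB}(1), this yields the two converses.

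\begin{cor}\label{cor}
Let $y$ be any nontrivial sequence, for instance $y=\mu$.
\begin{enumerate}
\item If $(X,T)$ is uniformly uncorrelated to $y$, then $\mdim(X,T)=0$.
\item If $(X\times X,T\times T)$ is uncorrelated to $y$, then $h(X,T)=0$.
\end{enumerate}
\end{cor}

Theorem \ref{thmDS} shows that the square in (2) is needed. The uniformity in (1) is needed as well.

\begin{thm}\label{thmC}
For every $\eps>0$, there is a closed shift-invariant subset of $[0,1]^{\N_0}$ which has mean dimension at least $1-\eps$ and is uncorrelated to $\mu$.
\end{thm}

Here $\N_0=\{0,1,2,\dots\}$. This example is not minimal, and we leave open whether a minimal one exists.

The question behind \cite{DS1,DS2} is whether one test sequence can tell zero entropy from positive entropy. It is proved in \cite{AKLR} that a Bernoulli-generic sequence can do so through the strong MOMO property, a condition on orbits which may be changed from time to time. The same holds for the Liouville function under the Chowla conjecture. Theorem \ref{thmDS} shows that neither plain nor uniform uncorrelation can replace this property. Corollary \ref{cor}(2) says that plain uncorrelation of the square can. If a nontrivial $y$ is uncorrelated to all systems of entropy zero, as a centered Bernoulli-generic sequence is, then
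$$
h(X,T)=0\iff (X\times X,T\times T)\text{ is uncorrelated to }y.
$$
Sarnak's conjecture is equivalent to the validity of this criterion for $y=\mu$. We also see that the square of any subshift from Theorem \ref{thmDS} correlates with $\mu$, so that uncorrelation to $\mu$ is not preserved by products. None of our proofs depends on the status of the conjectures of Sarnak and Chowla.

The earlier unconditional results in the converse direction that we know of assume a specific structure. Karagulyan \cite{K} treated subshifts of finite type. Fan, Fan, Ryzhikov and Shen \cite{FFRS} called a system \emph{Bohr chaotic} if it correlates with every nontrivial sequence, and established this property for systems with a horseshoe and for affine toral maps of positive entropy. Tal \cite{T} did so for invertible systems with specification, and Hou, Lin and Tian \cite{HLT} for systems with a semi-horseshoe. In this language, Theorem \ref{thmB} says that the product of any two systems of positive entropy is Bohr chaotic. Its proof is short: it combines Sinai's factor theorem with the one-time pad. Related ideas appear in the theorem of Smorodinsky and Thouvenot \cite{ST} on transformations spanned by Bernoulli factors, and in the results of Bourgain and Lewko \cite{BL} and Pisier \cite{P} on Sidon properties of tensor powers.

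Theorem \ref{thmA} does not follow from the existence of horseshoes. Minimal systems have no semi-horseshoes but may have positive mean dimension \cite{LW}, and by Theorem \ref{thmC} positive mean dimension does not imply Bohr chaoticity. Its closest predecessor is the theorem of Lindenstrauss and Weiss \cite{LW} that uniquely ergodic systems have mean dimension zero, which is recovered by taking constant words $y$. Finally, Corollary \ref{cor}(1) gives access to the structure theory of mean dimension zero. An infinite minimal homeomorphism which is uniformly uncorrelated to one nontrivial sequence has the small boundary property, is an inverse limit of systems of finite entropy, and embeds in the shift on $[0,1]^\Z$ (Lindenstrauss \cite{L}). Its crossed product is $\mathcal Z$-stable (Elliott and Niu \cite{EN}).

\section{The proofs}

We begin with the shortest argument. Sinai's factor theorem \cite{Si} says that an ergodic invertible measure-preserving system has as a factor every finite-state Bernoulli shift whose entropy does not exceed its own.

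\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\pi$ be a probability vector on $\{0,\dots,q-1\}$ whose entropy is less than both $h(X,T)$ and $h(X',T')$, and let $\eta>0$. By the variational principle, the natural extension
$$
\hat X=\{(x_i)_{i\in\Z}:Tx_i=x_{i+1}\},
$$
with the shift $\hat T$, carries an ergodic measure of entropy larger than that of $\pi$. Sinai's theorem gives a measurable function $\xi$ on $\hat X$ such that the functions $\xi\circ\hat T^i$ are independent with law $\pi$. Continuous functions of a single coordinate $x_{-m}$, $m\ge0$, are dense in $C(\hat X)$. So there are $m$ and a continuous $g:X\to[0,q-1]$ such that $g(x_{-m})$ is within $\eta$ of $\xi$ in $L^1$.

Put $x=x_0$ and $\xi_i=\xi\circ\hat T^{m+i}$. We have obtained a random point $x\in X$ and independent variables $\xi_i$ with law $\pi$ such that the process $(T^ix,\xi_i)_{i\ge1}$ is stationary and ergodic, and
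\begin{equation}\label{approx}
\E\,|g(T^ix)-\xi_i|<\eta\qquad(i\ge1).
\end{equation}
Define $x'$, $\xi'_i$ and $g'$ in the same way for the second system. Any coupling of the sequences $(\xi_i)$ and $(\xi'_i)$, stationary or not, extends to a coupling of $(x,(\xi_i))$ with $(x',(\xi_i'))$: draw $x$ and $x'$ from their conditional distributions. The functions $g,g'$ and the estimates \eqref{approx} do not depend on the coupling, so we may adapt the coupling to $y$.

(1) Take $\pi=(1-r,r)$ with $0<r\le\frac12$ small enough, $\eta=r/8$, and
$$
F(x,x')=g(x)g'(x')-\tfrac r2.
$$
Let the pairs $(\xi_i,\xi'_i)$ be independent for different $i$. If $y_i\ge0$, let $\xi'_i=\xi_i$. If $y_i<0$, let $(\xi_i,\xi_i')$ take the values $(1,0),(0,1),(0,0)$ with probabilities $r,r,1-2r$. In both cases $y_i\,\E(\xi_i\xi'_i-\frac r2)=\frac r2|y_i|$. By \eqref{approx},
$$
y_i\,\E\,F(T^ix,T'^ix')\ge(\tfrac r2-2\eta)|y_i|=\tfrac r4|y_i|.
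$$
Average over $1\le i\le n$. The averages are uniformly bounded, so by Fatou's lemma the expectation of their upper limit is at least the upper limit of their expectations. This proves (1) with $\alpha=r/4$.

(2) Write $\Lambda=\{\lambda_0,\dots,\lambda_{q-1}\}$, let $\pi$ be uniform and let $\eta=\eps/8$. If $y_i=\lambda_{k_i}$, put $\xi'_i=\xi_i+k_i \bmod q$. Let $G:\R^2\to\R$ be continuous, with $G(s,t)=\lambda_{(b-a)\bmod q}$ whenever $a,b\in\{0,\dots,q-1\}$, $|s-a|\le\frac14$ and $|t-b|\le\frac14$. Set $F(x,x')=G(g(x),g'(x'))$. By \eqref{approx} and the ergodic theorem, almost surely the set of $i$ with $|g(T^ix)-\xi_i|>\frac14$ has density less than $4\eta$. The same is true in the second system. For all remaining $i$ we have $F(T^ix,T'^ix')=y_i$.
\end{proof}

We turn to Theorem \ref{thmA}, and first describe the plan. A nearly optimal cover for the metric $d_N$ lets us write a symbol into almost every one of a row of consecutive orbit blocks of length $N$. This is not enough, because a continuous function cannot tell where the blocks begin, and what it reads at the other $N-1$ positions may cancel the message. Markers would solve the problem, but even aperiodic systems need not have them \cite{Sh}.

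We therefore write twice. First we write a long synchronizing word, and show that the points which carry it form a set of nearly full width at a finer scale. False copies of this word may appear, but they are sparse. So, on this set, an orbit determines its own division into blocks, which need not be the one we started with. We then write the message into these blocks.

The tool for writing is the following lemma, a general position statement in the spirit of Ostrand's covers \cite{O} and of \cite{LW}. It is essential that the bounds do not depend on the set $A$.

\begin{lem}\label{covers}
Let $\gamma>0$, $N\ge1$ and $D=W_\gamma(X,N)$, and let $A$ be a nonempty finite set. There exist a finite set $V$, continuous partitions of unity $p^a=(p^a_v)_{v\in V}$ on $X$, and pairwise disjoint closed sets $E_a\subset X$ $(a\in A)$ such that:
\begin{enumerate}
\item[(a)] if $p^a_v(x)>0$ and $p^a_v(x')>0$, then $d_N(x,x')<\gamma$;
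\item[(b)] $\|p^a(x)\|_0\le D+1$ for all $x$, and $\|p^a(x)\|_0\le\frac D2+1$ for $x\notin E_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(p_v)_{v\in V}$ be a partition of unity subordinate to a cover which realizes $W_\gamma(X,N)$. Let $w_{a,v}$ ($a\in A$, $v\in V$) be distinct primes, and put
$$
m_a(x)=\max_vw_{a,v}\,p_v(x)>0.
$$
Given $\tau\in(0,1)$, let $\Gamma_x$ be the bipartite graph on the disjoint union of $A$ and $\{v:p_v(x)>0\}$ in which $a$ is joined to $v$ when $w_{a,v}\,p_v(x)\ge\tau m_a(x)$.

Suppose that $\Gamma_x$ has a cycle $a_1,v_1,\dots,a_k,v_k$, and put $v_0=v_k$. For each $j$, the ratio of $w_{a_j,v_j}p_{v_j}(x)$ to $w_{a_j,v_{j-1}}p_{v_{j-1}}(x)$ lies in $[\tau,\tau^{-1}]$. Multiplying these ratios, we get
$$
\tau^{\#A}\le\prod_{j=1}^k\frac{w_{a_j,v_j}}{w_{a_j,v_{j-1}}}\le\tau^{-\#A}.
$$
There are finitely many products of this form, and none of them equals $1$. So we can fix $\tau$ close enough to $1$ for every $\Gamma_x$ to be a forest.

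This forest has at most $\#A+D+1$ vertices, hence at most $\#A+D$ edges. Let $\deg_x(a)\ge1$ be the degree of $a$. Then
$$
\sum_{a\in A}(\deg_x(a)-1)\le D.
$$
Consequently the sets $E_a=\{x:\deg_x(a)-1>D/2\}$ are pairwise disjoint. They are closed, because the presence of a given edge is a closed condition on $x$. Finally, let $p^a$ be the normalization of the vector with coordinates $(w_{a,v}\,p_v-\tau m_a)^+$, whose sum is positive everywhere. If $p^a_v(x)>0$, then $v$ is a neighbor of $a$ in $\Gamma_x$, and in particular $p_v(x)>0$. This gives (a) and (b).
\end{proof}

The synchronizing word is supplied by the next lemma.

\begin{lem}\label{word}
For every large enough $P$, there is a word $u=(u_0,\dots,u_{P-1})\in\{0,1\}^P$ such that
$$
\sum_{j=0}^{P-s-1}|u_{j+s}-u_j|\ge\frac P5\qquad\text{for all }1\le s\le\frac P2.
$$
\end{lem}

\begin{proof}
Choose $u$ uniformly at random. For fixed $s$, the summands are independent fair bits, and there are at least $P/2$ of them. By Hoeffding's inequality, the estimate fails with probability at most $e^{-P/100}$. It remains to note that $Pe^{-P/100}<1$ for large $P$.
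\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
All intervals of times below are intervals of integers.

\medskip
\emph{Step 1: reduction to finite mean dimension.}
If the assertion holds for a factor of $(X,T)$, then it holds for $(X,T)$. Choose $\eps_0$ with $\inf_nW_{\eps_0}(X,n)/n>0$, and an $\frac{\eps_0}4$-dense set $\{z_1,\dots,z_k\}\subset X$. The map $G(x)=(d(x,z_l))_{l\le k}$ satisfies
$$
d(x,x')\le\|G(x)-G(x')\|_\infty+\tfrac{\eps_0}2.
$$
Consider the factor given by $x\mapsto(G(T^ix))_{i\ge0}$, with the metric $\sup_i2^{-i}\|\cdot\|_\infty$. It is a subsystem of the shift over a $k$-dimensional cube, so its mean dimension is at most $k$. Pulling back covers of mesh less than $\eps_0/2$ shows that its mean dimension is positive. We may therefore assume that
$$
0<c:=\mdim(X,T)<\infty.
$$

\medskip
\emph{Step 2: the parameters.}
Fix $0<\eta<\min\{\eps,1\}/700$. The order of the following choices matters. By \eqref{mdim}, there are $\gamma>0$ and $M\ge1$ such that
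\begin{equation}\label{coarse}
W_\gamma(X,n)\ge(1-\eta)cn\ \text{ for all }n,\qquad W_\gamma(X,M)\le(1+\eta)cM.
\end{equation}
Apply Lemma \ref{covers} to $\gamma$, $M$ and $A=\{0,1\}$, obtaining $p^0,p^1$ and $E_0,E_1$. Let $g:X\to[0,1]$ be continuous, equal to $0$ on $E_0$ and to $1$ on $E_1$. By Lebesgue's number lemma, there is $\delta>0$ such that, for $a=0$ and for $a=1$, every set of $d_M$-diameter less than $\delta$ is contained in one of the sets $\{p^a_v>0\}$.

Using \eqref{mdim} again, choose $N$ with
\begin{equation}\label{fine}
B:=W_\delta(X,N)+2\le(1+\eta)cN.
\end{equation}
Apply Lemma \ref{covers} to $\delta$, $N$ and $A=\Lambda^N$. Call the resulting partitions of unity $q^a$ and the closed sets $F_a$. Thus
\begin{equation}\label{cost}
\|q^a(x)\|_0\le B\ \text{ for all }x,\qquad\|q^a(x)\|_0\le\tfrac B2\ \text{ for }x\notin F_a.
\end{equation}

Finally, let $P\ge12N/\eta$ be a multiple of $2N$ for which Lemma \ref{word} provides a word $u$. Put $L=MP$, and define the continuous function
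$$
H(x)=\frac1P\sum_{j=0}^{P-1}|g(T^{jM}x)-u_j|.
$$

\medskip
\emph{Step 3: the points which carry the synchronizing word form a wide set.}
For $n=KL$, where $K\ge1$ is an integer, consider the closed set
$$
Y_n=\Bigl\{x\in X:\frac1K\sum_{k=0}^{K-1}H(T^{kL}x)\le4\eta\Bigr\}.
$$
We claim that
\begin{equation}\label{wide}
W_\delta(Y_n,n)\ge(1-\eta)cn.
\end{equation}
The argument is a finite-scale version of the classical way of bounding dimension separately on a closed set and away from it.

Put $J=n/M$ and $\kappa_j=u_{j\bmod P}$, and define
$$
\Phi(x)=(\Phi_j(x))_{0\le j<J},\qquad\Phi_j(x)=p^{\kappa_j}(T^{jM}x).
$$
This map takes values in a product of $J$ simplices. The smallest face of the product which contains $\Phi(x)$ has dimension $\sum_j(\|\Phi_j(x)\|_0-1)$. If $x\notin Y_n$, then $T^{jM}x\notin E_{\kappa_j}$ for more than $4\eta J$ indices $j$. By Lemma \ref{covers}(b) and \eqref{coarse}, the dimension of the face is then at most
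\begin{equation}\label{face}
(1-2\eta)J\,W_\gamma(X,M)\le(1-2\eta)(1+\eta)cn<(1-\eta)cn.
\end{equation}

Suppose that \eqref{wide} fails, and put $m=W_\delta(Y_n,n)$. Extend the members of an optimal cover of $Y_n$ to open subsets $U_1,\dots,U_s$ of $X$, keeping their traces on $Y_n$ unchanged and their $d_n$-diameters less than $\delta$. (If $Y_n$ is empty, $s=0$.) Let $b_0,b_1,\dots,b_s$ be a partition of unity on $X$ subordinate to the sets $X\setminus Y_n,U_1,\dots,U_s$. By the choice of $\delta$, for each $l\ge1$ and each $j$ there is $v(l,j)$ such that
$$
T^{jM}U_l\subset\{p^{\kappa_j}_{v(l,j)}>0\}.
$$
Let $e_l$ be the vertex of the product of simplices whose $j$th component is the vertex $v(l,j)$, and set
$$
\Phi'(x)=b_0(x)\Phi(x)+\sum_{l=1}^sb_l(x)e_l.
$$

Each component $\Phi'_j(x)$ is a probability vector whose support is contained in that of $\Phi_j(x)$. Hence, if $\Phi'(x)=\Phi'(x')$, then for each $j$ the supports of $\Phi_j(x)$ and $\Phi_j(x')$ meet, and Lemma \ref{covers}(a) gives $d_n(x,x')<\gamma$. For $x\notin Y_n$, the point $\Phi'(x)$ lies in the face estimated in \eqref{face}. For $x\in Y_n$, we have $b_0(x)=0$, so $\Phi'(x)$ lies in the convex hull of at most $m+1$ of the points $e_l$. In both cases it lies in one of finitely many affine subspaces of dimension less than $(1-\eta)cn$. By Fact \ref{fact}, this contradicts \eqref{coarse}. So \eqref{wide} holds.

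\medskip
\emph{Step 4: each orbit divides itself into blocks.}
The construction in this step is modelled on the topological Rokhlin lemma of \cite{L} and the dynamical tilings of \cite{GLT}. Let
$$
\chi=\min\{1,(2-20H)^+\}.
$$
Thus $\chi=1$ where $H\le\frac1{20}$, and $\chi=0$ where $H\ge\frac1{10}$. Given $x\in X$, call a time $t\ge0$ a \emph{signal} if $\chi(T^tx)>0$.

Two signals cannot differ by $sM$ with $1\le s\le P/2$. Indeed, if $t$ and $t+sM$ were signals, the triangle inequality would give
$$
\sum_{j=0}^{P-s-1}|u_{j+s}-u_j|\le P\,H(T^tx)+P\,H(T^{t+sM}x)<\frac P5,
$$
contrary to Lemma \ref{word}. It follows that
\begin{equation}\label{sparse}
\text{every interval of $L/2$ times contains at most $M$ signals.}
\end{equation}

For each signal $t$, put $t^-=t-\lceil L\chi(T^tx)\rceil$. We call the integers $t$ and $t^-$ \emph{breaks}. Define continuous functions $r_s,\theta:X\to[0,1]$ by
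$$
r_s(x)=\min\bigl\{1,(L\chi(T^sx)-s+1)^+\bigr\}\quad(s\ge1),\qquad
\theta=\sum_{\substack{s\ge1\\ N\mid s}}r_s\prod_{1\le s'<s}(1-r_{s'}).
$$
The sum is finite, since $r_s=0$ for $s>L$. The function $\theta$ has the following property.
\begin{enumerate}
\item[(T)] Let $x\in X$, and let $I\subset\N_0$ be an interval without breaks. Then the function $i\mapsto\theta(T^ix)$ on $I$ is either zero or the indicator of a residue class modulo $N$. The latter holds if $I$ meets $(t-L,t)$ for some $t$ with $\chi(T^tx)=1$.
\end{enumerate}
To see this, let $0\le i<t$. If $t$ is not a signal, then $r_{t-i}(T^ix)=0$. If $t$ is a signal, then $r_{t-i}(T^ix)$ equals $1$ for $i>t^-$ and $0$ for $i<t^-$. Since $I$ has no breaks, for each signal $t$ it is either contained in $(t^-,t)$ or disjoint from $[t^-,t]$. If there is no signal of the first kind, then $\theta(T^ix)=0$ on $I$. Otherwise, let $t_0$ be the least such signal. Then, for $i\in I$, the value $\theta(T^ix)$ is $1$ if $N$ divides $t_0-i$, and $0$ if not. When $\chi(T^tx)=1$ we have $t^-=t-L$, which gives the last assertion of (T).

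\medskip
\emph{Step 5: the function $f$.}
Write elements of $\Lambda^N$ as $a=(a_0,\dots,a_{N-1})$. The closed sets $F_a$ are disjoint. So, for $1\le s\le N$, there is a continuous function $\psi_s$ on $X$ which equals $a_{N-s}$ on $F_a$ for every $a$. Let $f$ be the truncation to $[-1,1]$ of
$$
\sum_{s=1}^N(\theta\psi_s)\circ T^s.
$$
Informally, $f$ finds the next block and reads in it the appropriate letter. Note that $f$ depends neither on $n$ nor on $y$.

\medskip
\emph{Step 6: writing the message.}
Let $n=KL$ with $K\ge1/\eta$, and let $(y_i)_{i\in\Z}$ be any sequence over $\Lambda$. Put
$$
a(i)=(y_{i-N},\dots,y_{i-1})\in\Lambda^N.
$$
Divide $[0,n)$ into $R=n/N$ \emph{cells} $C_j=[jN,(j+1)N)$, $0\le j<R$, and define
$$
\omega_j(x)=\sum_{t\in C_j}\Bigl(1-\sum_{\substack{t-N<i\le t\\ i\ge0}}\theta(T^ix)\Bigr)^+.
$$
Let $\Psi$ be the continuous map into a Euclidean space whose components are the vectors
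$$
\theta(T^ix)\,q^{a(i)}(T^ix)\quad(0\le i<n)\qquad\text{and}\qquad\omega_j(x)\,q^{a(jN)}(T^{jN}x)\quad(0\le j<R).
$$
The components of the second kind take care of the times which the blocks of Step~4 fail to cover.

Suppose that $\Psi(x)=\Psi(x')$, and let $t\in C_j$. Either $\theta(T^ix)>0$ for some $i\ge0$ with $t-N<i\le t$, or $\omega_j(x)>0$. In the latter case put $i=jN$. In both cases, $t\in[i,i+N)$, and the vectors $q^{a(i)}(T^ix)$ and $q^{a(i)}(T^ix')$ have a common positive coordinate. By Lemma \ref{covers}(a), $d(T^tx,T^tx')<\delta$. Thus $d_n(x,x')<\delta$. Applying Fact \ref{fact} to the restriction of $\Psi$ to $Y_n$ and using \eqref{wide}, we find a point
\begin{equation}\label{point}
x\in Y_n\quad\text{with}\quad\|\Psi(x)\|_0\ge(1-\eta)cn.
\end{equation}
We fix this point for the rest of the proof.

Since $N$ divides $L$, each cell $C_j$ lies in an interval $[(k-1)L,kL)$ with $1\le k\le K$. Call $C_j$ \emph{quiet} if $j\ge1$, the interval $[(j-1)N,(j+2)N)$ contains no break, and $\chi(T^{kL}x)=1$. We now count the cells which are not quiet.

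The breaks in $[0,n+N)$ come from signals in $[0,3n)$. By \eqref{sparse}, their number is at most
$$
2\cdot6KM=\frac{12n}P\le\eta R,
$$
and they spoil at most $3\eta R$ cells. Since $x\in Y_n$, there are at most $80\eta K+1\le81\eta K$ values $k\in\{1,\dots,K\}$ with $\chi(T^{kL}x)<1$. They spoil at most $81\eta R$ cells. Adding the cell $C_0$ and using $1\le\eta R$, we conclude that at most $85\eta R$ cells are not quiet.

By (T), a cell with $b$ breaks contains at most $2b+1$ times $i$ with $\theta(T^ix)>0$. Together with its component of the second kind, such a cell accounts for at most $2b+2$ nonzero components of $\Psi(x)$. So the cells which are not quiet account for at most $2\eta R+170\eta R=172\eta R$ nonzero components.

If $C_j$ is quiet, then by (T) the function $i\mapsto\theta(T^ix)$ is the indicator of a residue class modulo $N$ on the whole interval $[(j-1)N,(j+2)N)$. Hence $\omega_j(x)=0$, and $C_j$ accounts for exactly one nonzero component. It corresponds to the unique time $i_j\in C_j$ with $\theta(T^{i_j}x)=1$. Call a quiet cell \emph{good} if
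$$
T^{i_j}x\in F_{a(i_j)},
$$
and let $S$ be the number of good cells. From \eqref{point}, \eqref{cost} and \eqref{fine} we obtain
$$
(1-\eta)cn\le B\Bigl(172\eta R+S+\frac{R-S}2\Bigr)\le(1+\eta)cn\Bigl(172\eta+\frac12+\frac S{2R}\Bigr).
$$
As $\frac{1-\eta}{1+\eta}\ge1-2\eta$, this gives
\begin{equation}\label{good}
S\ge(1-348\eta)R.
\end{equation}

\medskip
\emph{Step 7: reading the message.}
Let $C_j$ be a good cell and let $t\in[i_j-N,i_j)$. The times $t+1,\dots,t+N$ lie in $[(j-1)N,(j+2)N)$ and include $i_j$. Among them, $\theta(T^ix)$ equals $1$ for $i=i_j$ and vanishes otherwise. Therefore
$$
f(T^tx)=\psi_{i_j-t}(T^{i_j}x)=a(i_j)_{N-(i_j-t)}=y_t.
$$
The intervals $[i_j-N,i_j)$ are contained in $[0,n)$. They are pairwise disjoint, because $i_{j+1}=i_j+N$ whenever two adjacent cells are quiet. By \eqref{good}, the equality $f(T^tx)=y_t$ fails for at most $348\eta n$ times $t\in[0,n)$.

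Finally, put $n_0=L\lceil1/\eta\rceil$, and consider a word $(y_1,\dots,y_{n'})$ over $\Lambda$ of any length $n'\ge n_0$. Extend it arbitrarily to $\Z$, and apply the above to the least multiple $n$ of $L$ which exceeds $n'$. Since $n\le2n'$, the number of errors is at most $696\eta n'<\eps n'$. This completes the proof.
\end{proof}

It remains to construct the example. We use Davenport's estimate \cite{D}: for every $A>0$ there is a constant $C_A$ such that, for all $M\ge2$,
\begin{equation}\label{dav}
\sup_{\beta\in\R}\Bigl|\sum_{j=1}^M\mu_je^{2\pi ij\beta}\Bigr|\le C_A\frac M{(\log M)^A}.
\end{equation}
The idea is to allow an orbit segment to correlate with $\mu$, provided that it begins with a long run of zeros. This costs little dimension, and no nonzero point can use the permission infinitely often.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\sigma$ be the shift on $Q=[0,1]^{\N_0}$, with the metric $d(x,x')=\sup_i2^{-i}|x_i-x'_i|$, and let $\mathbf 0$ be the zero sequence. Choose a sequence $(f_l)_{l\ge1}$ which is dense in the set of continuous functions $f:Q\to[-1,1]$ with $f(\mathbf 0)=0$. Put $M_k=\lceil e^{\sqrt k}\rceil$ and
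$$
c_k(x)=\max_{l\le k}\ \frac k{M_k}\Bigl|\sum_{j=k}^{M_k}\mu_jf_l(\sigma^jx)\Bigr|.
$$
The function $c_k$ is continuous and depends only on the coordinates $x_i$ with $i\ge k$. For a large $k_0$, to be specified below, let $X$ consist of all $x\in Q$ such that, for all $t\ge0$ and $k\ge k_0$,
$$
c_k(\sigma^tx)>2\ \implies\ x_t=x_{t+1}=\dots=x_{t+k-1}=0.
$$
This set is closed, and $\sigma X\subset X$.

Let $x\in X$. If $x\ne\mathbf 0$, then $c_k(x)\le2$ for all large $k$, and the same is obviously true if $x=\mathbf 0$. So, for each $l$ and all large $k$,
$$
\frac1{M_k}\Bigl|\sum_{j=1}^{M_k}\mu_jf_l(\sigma^jx)\Bigr|\le\frac2k+\frac k{M_k}\longrightarrow0.
$$
Since $M_{k+1}/M_k\to1$, these averages tend to zero along all lengths. Constant functions are uncorrelated to $\mu$ by \eqref{dav}, and together with the functions $f_l$ they span a dense subspace of $C(X)$. Hence $(X,\sigma)$ is uncorrelated to $\mu$.

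To estimate the mean dimension, fix $n$ and put $\varphi(s)=\min\{1,(2-s)^+\}$. For $z=(z_0,\dots,z_{n-1})\in[0,1]^n$, define $x=x(z)\in Q$ as follows. Let $x_i=0$ for $i\ge n$, and then, successively for $i=n-1,\dots,0$, let
$$
x_i=z_i\cdot\min\bigl\{\varphi(c_k(\sigma^tx)):k\ge k_0,\ 0\le t\le i<t+k\bigr\}.
$$
The right hand side involves only the coordinates of $x$ with indices larger than $i$. Moreover, $c_k(\sigma^tx)=0$ for $k\ge n$, so only finitely many terms can differ from $1$. Thus $z\mapsto x(z)$ is well defined and continuous, and by construction $x(z)\in X$.

For each $l$, the sequence $j\mapsto f_l(\sigma^jx)$ is bounded by $1$ and vanishes for $j\ge n$. By \eqref{dav} with $A=6$,
$$
\sup_\beta\Bigl|\sum_{j=k}^{M_k}\mu_je^{2\pi ij\beta}\Bigr|\le C_6\frac{M_k}{k^3}+k\le C\frac{M_k}{k^3},
$$
where $C$ is an absolute constant. Bounding the maximum over $l$ by a sum and using Parseval's identity, we get
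$$
\sum_{t\ge0}c_k(\sigma^tx)^2\le k\cdot\frac{k^2}{M_k^2}\cdot C^2\frac{M_k^2}{k^6}\cdot n=\frac{C^2n}{k^3}.
$$
Each pair $(k,t)$ with $c_k(\sigma^tx)>1$ affects at most $k$ coordinates. Therefore
$$
\#\{i<n:x_i\ne z_i\}\le C^2n\sum_{k\ge k_0}k^{-2}\le\eps n,
$$
where we have now chosen $k_0$ large enough, independently of $n$ and $z$.

Let $p$ be a partition of unity on $X$ subordinate to a cover which realizes $W_1(X,n)$, and consider the map
$$
z\longmapsto\Bigl(p(x(z)),\ (z_i-x(z)_i)_{i<n}\Bigr).
$$
Its values have at most $W_1(X,n)+1+\eps n$ nonzero coordinates. If $z$ and $z'$ have the same image, then $\|z-z'\|_\infty\le d_n(x(z),x(z'))<1$. On the other hand, $W_1([0,1]^n,\|\cdot\|_\infty)\ge n$ by Lebesgue's covering theorem. Fact \ref{fact} now gives $W_1(X,n)\ge(1-\eps)n-1$, and so $\mdim(X,\sigma)\ge1-\eps$.
\end{proof}

\end{document}
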